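# Tree amplitudes for arbitrary flavors and couplings from super Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Pavao's conjecture that the pure-scalar building blocks of Yang-Mills tree amplitudes, which carry arbitrarily many flavors, are linear combinations of scalar amplitudes of $\mathcal N=4$ super Yang-Mills (sYM) theory. At fixed color ordering, two complex scalars suffice in place of the conjectured three, and three real scalars do not. When the ordering may vary, we obtain a more general statement. Every tree amplitude of a massless gauge theory with scalars, in any representation and with any quartic potential, is a constant linear combination of partial amplitudes of pure $\mathcal N=2$ sYM. With fermions and Yukawa couplings, the same holds with $\mathcal N=4$ sYM if and only if the amplitude of four fermions of equal helicity vanishes. As an application, pion amplitudes and the associated duality-invariant photon amplitudes are expressed through $\mathcal N=2$ amplitudes.

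## I. Introduction

The tree amplitudes of $\mathcal N=4$ sYM are known in closed form at every multiplicity [1]. They include the gluon amplitudes of Yang-Mills (YM) theory, and it is natural to ask what else they contain. Matter presents two obstacles. The sYM multiplet has only four gluinos and six real scalars, and its Yukawa and quartic couplings are tied to the gauge coupling. In this paper we determine exactly which massless theories with dimensionless couplings can nevertheless be obtained from it. All amplitudes are at tree level, and *constant* means independent of momenta and polarizations.

The first obstacle already appears in Yang-Mills-scalar (YMS) theory, the dimensional reduction of YM with $N$ real adjoint scalars. If scalar $a$ has flavor vector $e_a\in\mathbb C^N$, the partial amplitude with ordering $\sigma$ is

$$A_\sigma=\sum_\rho\Big(\prod_{(ab)\in\rho}e_a\cdot e_b\Big)\Delta^\rho_\sigma .\tag{1}$$

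The sum runs over pairings of the $2k$ scalars, and the *blocks* $\Delta^\rho_\sigma$ do not depend on $N$. Pavao [2] showed that these blocks build the pion amplitudes of the nonlinear sigma model,

$$A^{\rm NLSM}_\sigma=(-1)^{k-1}\sum_\rho\Big(\prod_{(ab)\in\rho}s_{ab}\Big)\Delta_\sigma^{(ij)\cup\rho}.\tag{2}$$

Here $s_{ab}=k_a\cdot k_b$, the pair $(ij)$ is fixed, and $\rho$ pairs the other legs. Through the double copy, the same blocks give a family of photon amplitudes invariant under electromagnetic duality, including those of Born-Infeld theory.

A block with $k$ pairs appears to need $k$ flavors. Ref. [2] conjectured that the three complex scalars of $\mathcal N=4$ sYM always suffice, and checked this for some blocks through 18 points. It also conjectured that $p+1$ complex scalars suffice when YM is replaced by a gauge theory with operators of dimension up to $2p$.

Our first result proves both conjectures with one complex scalar fewer. For YMS it reads

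$$\Delta^\rho_\sigma=\sum_\beta\pi_{\rho\beta}\,A^{\mathcal N=4}_\sigma(\beta),\qquad \pi_{\rho\beta}\in\mathbb Z,\tag{3}$$

where $\beta$ assigns to each leg one of two complex scalars $Z,W$ or their conjugates. This is optimal, since three real scalars fail from sixteen points on.

The closest earlier results concern fermions. Dixon, Henn, Plefka and Schuster obtained massless QCD amplitudes with up to four quark lines from sYM [3]. Schuster [4] and Melia [5] removed the restriction on flavors, and Melia needed only one gluino. Bourjaily, Plesser and Velie recently implemented this for fermions of arbitrary charge [6]. These works treat gauge interactions only.

Our second and main result includes all dimensionless couplings. Let $\mathcal T$ be a four-dimensional theory of massless gauge bosons, real scalars $X^a$ and Weyl fermions $\psi^i$. It may have any gauge group and representations, any quartic potential, and any Yukawa couplings $Y_{aij}X^a\psi^i\psi^j+\text{h.c.}$, but no dimensionful parameters. *All color-dressed amplitudes of $\mathcal T$ have the form*

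$$\mathcal A^{\mathcal T}_n=\sum_{\sigma\in S_{n-1}}\sum_r c_{\sigma,r}\,A^{\mathcal N=4}(\sigma,n\,|\,r),\tag{4}$$

*with constant coefficients, if and only if*

$$E_{ijkl}\equiv\sum_a\big(Y_{aij}Y_{akl}+Y_{aik}Y_{ajl}+Y_{ail}Y_{ajk}\big)=0.\tag{5}$$

Here $r$ runs over the R-symmetry indices of sYM states with the given helicities. *If $\mathcal T$ has no fermions, only gluons and one complex scalar are needed, so the amplitudes on the right are those of pure $\mathcal N=2$ sYM.*

The tensor $E$ is the coefficient of the "exceptional" four-fermion amplitude of Cheung and Shen [7]. The Standard Model without this amplitude is known to embed in a supersymmetric Lagrangian, which yields helicity selection rules [8]. That parent theory depends on the model. Eq. (4) uses a single parent, whose amplitudes are all known, for every $\mathcal T$.

## II. Flavor Blocks

We first determine which blocks are nonzero and what relations they obey. Fix $\sigma$, drop it from the notation, and number the scalars $1,\dots,2k$ in this order. Draw them on a circle, with a chord for each pair in $\rho$. The *crossing graph* has a vertex for each chord and an edge for each crossing. We call $\rho$ a *forest* if this graph has no cycles.

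Consider any color-ordered Feynman rules that contract flavor indices in pairs and have at most $2p$ scalars at a vertex. This covers the dimensional reduction of a single-trace gauge theory with operators of dimension at most $2p$. YMS is the case $p=2$.

*If $\Delta^\rho\ne0$, the chords of $\rho$ can be divided into $p$ classes with no crossing inside a class. For $p=2$, $\rho$ is a forest.*

To see this, take a planar Feynman tree that contributes to $\Delta^\rho$. Each chord is a flavor line in the tree. Different lines share no edge, at most $p$ lines meet at a vertex, and the lines of crossing chords must meet. Choose a root and visit the vertices outward from it, assigning each line to a class when it is first encountered. At a new vertex at most one line has already been assigned, namely the one on the edge toward the root. We put the others in distinct remaining classes. For $p=2$, each line meets at most one line assigned before it, so the crossing graph has no cycle.

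The vanishing of YMS blocks with cycles was observed in Refs. [2, 9]. We also need the converse, in a strong form.

*In four or more dimensions, the pure-scalar YMS blocks of the forests with $k\ge2$ chords are linearly independent over the constants.*

At four points the blocks are

$$\Delta^{(12)(34)}=\frac{s_{13}}{s_{12}},\qquad \Delta^{(13)(24)}=1,\qquad \Delta^{(14)(23)}=\frac{s_{13}}{s_{23}},\tag{6}$$

and they are independent. For $k\ge3$, suppose that $\sum_\rho c_\rho\Delta^\rho=0$, with the sum over forests. Choose three consecutive legs with total momentum $P$. Only a scalar can propagate in this channel, and it carries one flavor line. Thus $\Delta^\rho$ has no pole at $P^2=0$ unless $\rho$ has a chord $\gamma$ inside the triple. In that case

$$\operatorname*{Res}_{P^2=0}\Delta^\rho\propto\Delta_4^{\gamma}\;\Delta^{\rho\setminus\gamma}.\tag{7}$$

The first factor is the four-point block containing $\gamma$. In the second, the remaining leg of the triple carries momentum $P$. At fixed $P$ the kinematics of the two factors vary independently, so by induction these products are linearly independent. Hence $c_\rho=0$ whenever $\rho$ has a chord within three consecutive legs.

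Every forest has such a chord. Drawn with straight chords, it is a union of disjoint plane trees with quartic vertices, and one of these trees occupies an interval of consecutive legs. If that tree has at most one vertex, the claim is immediate. Otherwise it has two vertices that are each attached to three legs. These two triples are disjoint, so at least one does not wrap around the ends of the interval. Its outer legs are joined by a chord. This completes the induction.

The nonvanishing blocks are therefore exactly the forests. Counting them was posed in Ref. [2] as the "pizza crust problem", and it now reduces to an enumeration due to Acan [10], which we recall. Connected forests have generating function $T(y)=yB(y)$, where $B=1+yB^3$ [11]. The component containing leg 1 leaves two gaps per chord, each filled by an arbitrary forest. The full generating function thus obeys $f=1+T(xf^2)$, and Lagrange inversion gives

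$$f_k=\sum_{b=1}^k\frac1{3k-2b}\binom{2k}{b-1}\binom{3k-2b}{k-b}.\tag{8}$$

For $k=2,\dots,8$ the values are $3,\ 14,\ 82,\ 547,\ 3958,\ 30249,\ 240362$.

## III. Amplitude Relations at Fixed Ordering

We now derive eq. (3). We use Melia's idea of orienting all flavor lines alike and recursively subtracting unwanted pairings [5]. Unlike quark lines, our lines can cross, and the color ordering must stay fixed, so a different argument is needed to show that the recursion ends.

Take $p$ complex scalars $Z_1,\dots,Z_p$, whose only nonzero flavor products are $Z_m\cdot\bar Z_m=1$. Call $\rho$ *admissible* if its chords can be divided into $p$ noncrossing classes, and choose one such division for each admissible $\rho$. For every chord $(ab)$ of class $m$, with $a<b$, put $Z_m$ on leg $a$ and $\bar Z_m$ on leg $b$. Call this assignment $\beta(\rho)$. Eq. (1) gives

$$\Delta^\rho=A\big(\beta(\rho)\big)-\sum_{\tau\ne\rho}\Delta^\tau,\tag{9}$$

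where $\tau$ runs over the pairings that join every $Z_m$ to a $\bar Z_m$. By section II, only admissible $\tau$ contribute.

Define

$$L(\tau)=\sum_{(ab)\in\tau}|b-a|,\qquad Q(\tau)=\sum_{(ab)\in\tau}(b-a)^2 .\tag{10}$$

The number $L(\rho)$ is the sum of the positions of the $\bar Z_m$ minus the sum of the positions of the $Z_m$. Every $\tau$ in eq. (9) therefore has $L(\tau)\ge L(\rho)$, with equality only if each $Z_m$ precedes its partner.

Suppose that equality holds and that two chords $(ab)$, $(a'b')$ of $\tau$ with the same flavor cross, so that $a<a'<b<b'$. Replacing them by $(ab')$, $(a'b)$ keeps each $Z_m$ before its partner and raises $Q$ by

$$2(a'-a)(b'-b)>0.\tag{11}$$

Repeating this step leads to a pairing with no crossings within a flavor. That pairing is unique, as in the matching of parentheses, so it is $\rho$.

Each $\tau$ in eq. (9) thus has either larger $L$ than $\rho$, or the same $L$ and smaller $Q$. The recursion terminates, and it expresses $\Delta^\rho$ as an integer combination of amplitudes of $p$ complex scalars with the same ordering. The argument is unchanged if external gluons are present. For YMS we have $p=2$. Fermions do not enter bosonic tree amplitudes, so these are $\mathcal N=4$ amplitudes, and eq. (3) follows.

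As a six-point example, the vanishing of $\Delta^{(14)(25)(36)}$ gives

$$\Delta^{(13)(25)(46)}=A(Z,W,\bar Z,Z,\bar W,\bar Z)-A(Z,W,Z,\bar Z,\bar W,\bar Z).\tag{12}$$

Four real scalars cannot be lowered to three. Since the blocks are independent, the $N$-flavor amplitudes span them only if the flavor tensors of the forests in eq. (1) are independent. For $N=3$ these tensors are singlets in a product of $2k$ spin-one representations. At $2k=16$ the number of singlets is the coefficient of $x^0$ minus that of $x^1$ in $(x^{-1}+1+x)^{16}$, namely

$$5196627-4969152=227475<240362=f_8 .\tag{13}$$

The tensors therefore obey a linear relation. Appending the chord $(2k+1,2k+2)$ to every term preserves the relation, so three real scalars fail for all $k\ge8$.

## IV. Constructing General Theories from Super Yang-Mills

To derive eq. (4), we realize $\mathcal T$ as a consistent truncation of sYM with an enlarged, generally infinite-dimensional, gauge algebra. The partial amplitudes of sYM do not depend on its gauge algebra. All the couplings of $\mathcal T$ then appear in the color factors.

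### A. Field equations

Let $\mathfrak g$ be the gauge algebra of $\mathcal T$, and let $V$, $S$, $\bar S$ be the representations of $X$, $\psi$, $\bar\psi$, all complexified. With $D=\partial+A$, the field equations are

$$\begin{aligned}
D^\mu F_{\mu\nu}&=J(X,D_\nu X)+\sigma_{\nu\alpha\dot\alpha}K(\psi^\alpha,\bar\psi^{\dot\alpha}),\\
D^2X&=q(X)+y(\psi^\alpha,\psi_\alpha)+\bar y(\bar\psi_{\dot\alpha},\bar\psi^{\dot\alpha}),\\
\sigma^\mu_{\alpha\dot\alpha}D_\mu\bar\psi^{\dot\alpha}&=m(X,\psi_\alpha),\qquad
\sigma^\mu_{\alpha\dot\alpha}D_\mu\psi^{\alpha}=\bar m(X,\bar\psi_{\dot\alpha}).
\end{aligned}\tag{14}$$

The *structure maps* $J,K,q,y,\bar y,m,\bar m$ act on internal indices only. They are $\mathfrak g$-covariant and absorb all couplings, signs and factors of $i$. The map $q$ is cubic and the others are bilinear, with $J$ antisymmetric and $y,\bar y$ symmetric.

By gauge invariance, the current in the first line is covariantly conserved when the matter equations hold. Taking its divergence gives

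$$J(v,q(v))=0,\tag{15}$$

$$J(v,y(\chi,\chi))+K(\chi,m(v,\chi))=0,\tag{16}$$

for all ordinary commuting vectors $v\in V$ and $\chi\in S$. Since $y(\chi,\chi)^a\propto Y_{aij}\chi^i\chi^j$ and $m(v,\chi)_l\propto Y_{akl}v^a\chi^k$, eq. (5) is equivalent to

$$m(y(\chi,\chi),\chi)=0.\tag{17}$$

Eqs. (16) and (17) come with conjugate identities for $\bar y$ and $\bar m$.

Now let the fields of $\mathcal N=4$ sYM take values in an associative algebra. Write its scalars as $v^{AB}=-v^{BA}$, with $A,B=1,\dots,4$ and $v_{AB}=\frac12\epsilon_{ABCD}v^{CD}$. Its field equations have the form (14), with

$$\begin{aligned}
J_0(u,v)&\propto[u^{AB},v_{AB}], & K_0(\chi,\bar\chi)&\propto[\chi^A,\bar\chi_A],\\
y_0(\chi,\chi)^{AB}&\propto[\chi^A,\chi^B], & \bar y_0(\bar\chi,\bar\chi)_{AB}&\propto[\bar\chi_A,\bar\chi_B],\\
m_0(v,\chi)_A&\propto[v_{AB},\chi^B], & \bar m_0(v,\bar\chi)^A&\propto[v^{AB},\bar\chi_B],\\
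q_0(v)^{CD}&\propto[v^{AB},[v_{AB},v^{CD}]].
\end{aligned}\tag{18}$$

Repeated indices are summed. The omitted constants are nonzero, and we will not need their values.

These maps satisfy eqs. (15)–(17) and their conjugates in every associative algebra, because the Jacobi identity gives

$$\begin{gathered}
[v_{CD},[v^{AB},[v_{AB},v^{CD}]]]=0,\qquad \epsilon_{ABCD}[[\chi^C,\chi^D],\chi^B]=0,\\
[v_{AB},[\chi^A,\chi^B]]=2[\chi^A,[v_{AB},\chi^B]].
\end{gathered}\tag{19}$$

The last line makes the two terms of eq. (16) proportional, and gauge invariance of the sYM action fixes their constants so that they cancel.

### B. An enlarged gauge algebra

Choose ordered bases of $\mathfrak g,V,S,\bar S$. Let $\mathcal F$ be the free associative algebra on the *letters*

$$t_i,\qquad \phi^{AB}_a\ (A<B),\qquad \lambda^A_i,\qquad \bar\lambda_{Ai}.\tag{20}$$

The lowercase *label* runs over the corresponding basis, and the rest of the symbol is the *type* of the letter. A vector of $\mathcal T$ defines an sYM multiplet with values in $\mathcal F$, which we denote by a hat:

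$$\hat v^{AB}=v^a\phi_a^{AB},\qquad \hat\chi^A=\chi^i\lambda^A_i,\qquad \hat{\bar\chi}_A=\bar\chi^i\bar\lambda_{Ai}.\tag{21}$$

Elements of $\mathfrak g$ are identified with combinations of the $t_i$.

We want the hat to turn the field equations of $\mathcal T$ into those of sYM. For each structure map $s$, define

$$R_s(u,\dots)=s_0(\hat u,\dots)-\widehat{s(u,\dots)}.\tag{22}$$

For each letter $x$ and $t\in\mathfrak g$, define also $R_{\mathfrak g}(t,x)=tx-xt-t\cdot x$, where $t\cdot x$ is the action of $\mathfrak g$ on the label of $x$. The *relations* are the coefficients of these expressions, viewed as polynomials in the components of their arguments. Let $\mathcal U$ be the quotient of $\mathcal F$ by all the relations.

In $\mathcal U$, the hat intertwines the structure maps and the gauge action by construction. The difficulty is that the relations might force some of the fields to vanish. We prove that they do not.

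*If the structure maps are covariant and satisfy eqs. (15)–(17) and their conjugates, then the letters are linearly independent in $\mathcal U$.*

This is a statement of Poincaré-Birkhoff-Witt type. Related constructions are Kac's graded Lie algebras with a prescribed local part [12] and the inhomogeneous Yang-Mills algebras of Berger and Dubois-Violette [13].

Our tool is Bergman's diamond lemma [14], in the following form. Give the words a well-ordering compatible with concatenation. Normalize each relation so that its largest word, the *leading word*, has coefficient one, and suppose that no leading word is contained in another. An *overlap* is a word $w=u_1u_2u_3$, with nonempty factors, such that $u_1u_2$ and $u_2u_3$ are the leading words of relations $R$ and $R'$. It is *resolvable* if $Ru_3-u_1R'$ is a combination of products $uR''u'$ of words and relations whose leading words are smaller than $w$. If every overlap is resolvable, then the words that contain no leading word form a basis of the quotient.

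All our leading words will have length at least two, so the claim follows once the overlaps are resolved.

Set $Z=\phi^{12}$ and $\bar Z=\phi^{34}$, and let $\phi^\perp$ stand for the other four scalar types, in any fixed order. Order the types by

$$t>\lambda^1>\lambda^2>\lambda^3>\lambda^4>\bar\lambda_4>\bar\lambda_3>\bar\lambda_2>\bar\lambda_1>Z>\phi^\perp>\bar Z .\tag{23}$$

Compare words first by length, then lexicographically by their sequences of types, and finally lexicographically by their sequences of labels.

Two families of relations need a small adjustment. Up to normalization,

$$R_J=Z_a\bar Z_b-Z_b\bar Z_a+\cdots,\tag{24}$$

where the dots are shorter or of lower type. The highest types in $R_q^{12}$, $R_q^{34}$ and $R_q^\perp$ are $ZZ\bar Z$, $Z\bar Z\bar Z$ and $Z\phi^\perp\bar Z$, respectively. In each case all arrangements of the three labels occur with the same nonzero coefficient. We subtract multiples of $ZR_J$ from $R_q^{12}$, and of $R_J\bar Z$ from $R_q^{34}$, until every adjacent pair $Z_a\bar Z_b$ in the highest type has $a\le b$. This only adds coefficients of the same sign, so nothing cancels. We use the results $\tilde R_q^{12}$ and $\tilde R_q^{34}$ in place of the original relations.

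The leading words can now be read off from eq. (18).

| Relation | Leading words | Conditions |
|---|---|---|
| $R_{\mathfrak g}$ | $t_i\,x$ | $x$ a letter smaller than $t_i$ |
| $R_K$ | $\lambda^1_i\bar\lambda_{1j}$ | none |
| $R_y$ | $\lambda^A_i\lambda^B_j$ | $A<B,\ i\ge j$ |
| $R_{\bar y}$ | $\bar\lambda_{Ai}\bar\lambda_{Bj}$ | $A>B,\ i\ge j$ |
| $R_m$ | $\lambda^2_i\bar Z_a,\ \lambda^1_i\bar Z_a,\ \lambda^1_i\phi^{24}_a,\ \lambda^1_i\phi^{23}_a$ | none |
| $R_{\bar m}$ | $\bar\lambda_{3i}\bar Z_a,\ \bar\lambda_{4i}\bar Z_a,\ \bar\lambda_{4i}\phi^{24}_a,\ \bar\lambda_{4i}\phi^{14}_a$ | none |
| $R_J$ | $Z_a\bar Z_b$ | $a>b$ |
| $R_q^\perp$ | $Z_a\phi^\perp_b\bar Z_c$ | $a\ge b\ge c$ |
| $\tilde R_q^{12}$ | $Z_aZ_c\bar Z_b$ | $a\ge b\ge c$ |
| $\tilde R_q^{34}$ | $Z_b\bar Z_a\bar Z_c$ | $a\ge b\ge c$ |

None of these words contains another. Outside the first row, none ends in $\lambda^1$, $\bar\lambda_4$ or $Z$, and none begins with $\lambda^4$, $\bar\lambda_1$, $\phi^\perp$ or $\bar Z$. The overlaps that do not begin with $t$ are therefore exactly

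$$\begin{aligned}
&Z_aZ_c\bar Z_b\bar Z_d, &&a\ge b\ge c\ge d,\\
&\lambda^1_i\lambda^2_j\bar Z_a,\quad \bar\lambda_{4i}\bar\lambda_{3j}\bar Z_a, &&i\ge j,\\
&\lambda^A_i\lambda^B_j\lambda^C_k,\quad \bar\lambda_{Ci}\bar\lambda_{Bj}\bar\lambda_{Ak}, &&A<B<C,\quad i\ge j\ge k.
\end{aligned}\tag{25}$$

For each type sequence listed there is one overlap per unordered choice of labels. The three lines will be resolved by eqs. (15), (16) and (17), respectively.

### C. Resolving the overlaps

Consider first an overlap consisting of $t$ followed by the leading word of a relation $R$. Let $t$ act on $\mathcal F$ as a derivation. Commuting $t$ through $R$ one letter at a time gives

$$tR-Rt-t\cdot R=\sum u\,R_{\mathfrak g}(t,x)\,u',\tag{26}$$

with one term for each occurrence of a letter $x$ in a monomial $uxu'$ of $R$. The overlap is the leading word of $tR$. It is also the leading word of the term on the right in which $x$ is the first letter of the leading word of $R$. All other terms on the right, and $Rt$, have smaller leading words. By covariance, $t\cdot R$ is a combination of products of words and relations that are shorter than the overlap. Hence eq. (26) resolves it.

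For the remaining overlaps, evaluate the sYM versions of eqs. (15)–(17) on hatted arguments. Then insert eq. (22) twice and use the same identities for $\mathcal T$. For instance,

$$0=J_0(\hat v,q_0(\hat v))=J_0(\hat v,R_q(v))+R_J(v,q(v))+J(v,q(v)),\tag{27}$$

and the last term vanishes. In this way we obtain three identities in $\mathcal F$:

$$J_0(\hat v,R_q(v))=-R_J(v,q(v)),\tag{28}$$

$$J_0(\hat v,R_y(\chi,\chi))+K_0(\hat\chi,R_m(v,\chi))=-R_J(v,y(\chi,\chi))-R_K(\chi,m(v,\chi)),\tag{29}$$

$$m_0(R_y(\chi,\chi),\hat\chi)=-R_m(y(\chi,\chi),\chi).\tag{30}$$

In each identity, extract the coefficient of one monomial in the components of $v$ and $\chi$. This fixes an unordered choice of labels. In eq. (30), also fix the free $SU(4)$ index. The left side is then a nonempty combination of distinct products of letters and relations, with leading words of length three or four. The right side consists of relations of length two. The largest leading word $w$ on the left must therefore cancel, so it is the leading word of at least two of the products.

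In eqs. (29) and (30), each product has the form $xR$ or $Rx$ with $R$ quadratic. A given word leads at most one product of each form. Thus $w$ leads exactly one of each, which makes it an overlap, and the identity states that it is resolvable. In eq. (29), $w$ contains two $\lambda$'s and one scalar with the chosen labels. In eq. (30), it contains the three $\lambda$ types complementary to the free index, again with the chosen labels. In either case eq. (25) lists only one such overlap. Varying the choices, and using the conjugate identities, resolves the last two lines of eq. (25).

The left side of eq. (28) is proportional to

$$[Z,R_q^{34}]+[\bar Z,R_q^{12}]+\sum\pm[\phi^\perp,R_q^\perp].\tag{31}$$

Rewrite it in terms of $\tilde R_q$ and collect equal products. The highest type among their leading words is $ZZ\bar Z\bar Z$. It arises only from products of the forms

$$Z\tilde R_q^{34},\qquad \tilde R_q^{12}\bar Z,\qquad ZR_J\bar Z,\tag{32}$$

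and the first two forms occur with nonzero coefficients. Within each form, distinct products have distinct leading words. The two middle labels of the leading word strictly decrease for the third form, and do not for the first two. So $w$ leads exactly one product of each of the first two forms. It is the unique overlap in the first line of eq. (25) with the chosen labels, and eq. (28) resolves it.

All overlaps are resolvable, and the letters are independent in $\mathcal U$.

If $\mathcal T$ has no fermions, we may replace $\mathcal N=4$ sYM by its sector with one complex scalar, keeping only the letters $t,Z,\bar Z$. The relations are then $R_{\mathfrak g}$, $R_J$, $\tilde R_q^{12}$ and $\tilde R_q^{34}$, with the same leading words. Eqs. (26) and (28) resolve all their overlaps exactly as above.

### D. Amplitudes

Give leg $a$ an internal vector $w_a$ in $\mathfrak g$, $V$, $S$ or $\bar S$. Take the spinor wavefunctions to anticommute, so that fermion signs are automatic. Solving eq. (14) recursively in Feynman gauge, with plane waves on legs $1,\dots,n-1$, produces the Berends-Giele current [15]. Amputate it and contract it with the spacetime wavefunction of leg $n$. The result is an internal vector $\mathcal J$, and $\mathcal A_n^{\mathcal T}=\langle w_n,\mathcal J\rangle$, where the pairing is that of the kinetic term.

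Every vertex in the recursion is a spacetime factor times a composition of structure maps and gauge actions. The hat intertwines these. By induction on the number of legs, $\hat{\mathcal J}$ equals the sYM current with sources $\hat w_a$, evaluated in $\mathcal U$.

Fix one R-symmetry component $r_0$ of this current. Expanding its commutators gives the usual color decomposition, which holds in any associative algebra:

$$\hat{\mathcal J}^{\,r_0}=\sum_{\sigma\in S_{n-1}}\sum_rA^{\mathcal N=4}(\sigma,n\,|\,r)\;\hat w_{\sigma_1}^{\,r_{\sigma_1}}\cdots\hat w_{\sigma_{n-1}}^{\,r_{\sigma_{n-1}}}.\tag{33}$$

Here leg $n$ carries the index conjugate to $r_0$.

Define a linear functional $\ell$ on $\mathcal U$ as follows. Reduce an element to the basis given by the diamond lemma, and keep its one-letter terms of the type of $\hat{\mathcal J}^{\,r_0}$. They equal $\hat u^{r_0}$ for a unique vector $u$, and we set $\ell=\langle w_n,u\rangle$. Applying $\ell$ to eq. (33) gives eq. (4), with

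$$c_{\sigma,r}=\ell\big(\hat w_{\sigma_1}^{\,r_{\sigma_1}}\cdots\hat w_{\sigma_{n-1}}^{\,r_{\sigma_{n-1}}}\big).\tag{34}$$

Each coefficient is found by finitely many substitutions for the leading words in the table. It is polynomial in the structure maps and contains no kinematics. Without fermions only gluons, $Z$ and $\bar Z$ appear, and the argument holds in any spacetime dimension.

It remains to show that eq. (5) is necessary. Four fermions of equal helicity interact only by scalar exchange. The function $[12][34]/s_{12}$ is totally antisymmetric by momentum conservation, so the three channels sum to

$$\mathcal A(\psi_i^+,\psi_j^+,\psi_k^+,\psi_l^+)\propto E_{ijkl}\,\frac{[12][34]}{s_{12}}.\tag{35}$$

Every sYM amplitude with these helicities vanishes by the supersymmetric Ward identities. Hence eq. (4) fails if $E\ne0$, which completes the proof.

We give two examples. For a single real scalar with a nonzero quartic coupling, the relations are $[Z,[\bar Z,Z]]\propto Z$ and $[\bar Z,[Z,\bar Z]]\propto\bar Z$. Then $\mathcal U$ is the enveloping algebra of $\mathfrak{sl}_2$, and we recover the familiar embedding of $\phi^4$ theory in an $SU(2)$ gauge theory.

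Next take $\mathfrak g=0$ and a quartic contact whose first three legs have labels $1<2<3$. Among the words in eq. (33), only $Z_3Z_1\bar Z_2$ and $Z_3Z_2\bar Z_1$ produce a one-letter term, and they do so with equal coefficients. The corresponding sum of partial amplitudes should therefore be constant. Eq. (6) confirms this:

$$A(3^Z,1^Z,2^{\bar Z},4^{\bar Z})+A(3^Z,2^Z,1^{\bar Z},4^{\bar Z})=\Big(1+\frac{s_{23}}{s_{12}}\Big)+\Big(1+\frac{s_{13}}{s_{12}}\Big)=1 .\tag{36}$$

## V. Pions and Duality-Invariant Observables

We now return to the blocks. Take $\mathcal T$ to be YMS with gauge group $U(n)$, and give the leg in position $a$ of $\sigma$ the matrix unit with entry $(a,a+1)$, modulo $n$. Only one color trace survives. Giving each chord its own flavor then isolates $\Delta^\rho_\sigma$ as an amplitude of $\mathcal T$. Section IV implies

$$\Delta^\rho_\sigma=\sum_{\tau,\beta}c^{\,\rho,\sigma}_{\tau,\beta}\,A^{\mathcal N=2}_\tau(\beta),\tag{37}$$

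where $\tau$ runs over orderings and $\beta$ assigns $Z$ or $\bar Z$ to each leg. One real scalar would not suffice. At four points it supplies at most three partial amplitudes, whereas the blocks of all orderings include the four independent functions $1$, $s_{13}/s_{12}$, $s_{13}/s_{23}$ and $s_{12}/s_{13}$.

Substituting eq. (3) or eq. (37) into eq. (2) expresses every pion amplitude through sYM amplitudes, with coefficients polynomial in the $s_{ab}$. The duality-invariant photon amplitudes of Ref. [2] are Kawai-Lewellen-Tye products [16] of YM amplitudes with similar sums of blocks. They are therefore all bilinear in amplitudes of pure $\mathcal N=2$ sYM, for any number of photon flavors.

The photon amplitudes have no analogous reduction with constant coefficients. Let $\mathcal M^\rho$ be the flavored Einstein-Maxwell amplitude obtained as the double copy of YM with $\Delta^\rho$, and fix $k$ positive and $k$ negative helicities. At four points, eq. (6) gives

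$$\mathcal M^\rho(1^-,2^-,3^+,4^+)\propto\frac{\langle12\rangle^2[34]^2}{s_{1j}},\tag{38}$$

where $j$ is the partner of leg 1. These three functions are independent.

For $k\ge3$, any chord can be completed to a triple of legs with mixed helicities. Only a photon propagates in that channel, and duality invariance fixes its helicity. The induction of eq. (7) now applies without any requirement that the legs be consecutive, so all $(2k-1)!!$ amplitudes $\mathcal M^\rho$ are independent. A theory with $N$ photons has at most $N^{2k}$ amplitudes with these helicities. No fixed theory, including $\mathcal N=8$ supergravity, can therefore span them at large $k$.

## VI. Discussion

We have proved the conjectures of Ref. [2] and found the optimal numbers of real scalars for the YMS blocks: four at fixed ordering, and two when the ordering may vary. The second statement is a special case of eq. (4), which holds for every massless theory with dimensionless couplings that satisfies eq. (5). In the Standard Model without its Higgs mass term, $E$ consists of products of an up-type Yukawa coupling with a down-type or charged-lepton one [7, 8]. Eq. (4) thus covers, for example, all its tree amplitudes built from the gauge couplings, the top Yukawa coupling and an arbitrary Higgs self-coupling.

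Several questions remain. Eq. (34) is an algorithm, and a closed form for its coefficients would make it more practical. We have not determined whether $p$ complex scalars are necessary at fixed ordering when $p>2$. It would also be useful to find a universal parent for theories with $E\neq0$, and to include masses. Finally, the truncation is classical, so it says nothing directly about loop amplitudes, although it does apply to each tree in a four-dimensional unitarity cut.
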